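\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Constant radii and the vacant set]{Near-optimality of constant radii for vacant percolation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Boolean model in $\R^d$ whose grains are dilates $rK$ of a convex body $K$, the radii $r$ having distribution $\nu$. For balls, constant radii were conjectured to minimize the critical covered volume. Gou\'er\'e and Marchand showed that this fails by an exponential factor in high dimension. In the plane, the conjecture is equally a statement about the vacant set. We prove that in this second form it holds up to a universal constant, in every dimension and for every $K$.

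More precisely, at the threshold for vacant percolation, the mean number of grains covering a point is of order $d/Q(\nu)$, where $Q(\nu)$ is the largest share of the volume carried by radii within a factor two of each other. The implied constants do not depend on $d$, $K$ or $\nu$. We also show that planar discs, whatever their radii, must cover more than $36\%$ of the plane to percolate.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $d\ge2$, let $K\subset\R^d$ be a convex body (compact, convex, with non-empty interior), and let $\nu$ be a finite non-zero measure on $(0,+\infty)$ with $\int r^d\nu(dr)<+\infty$. For $\lambda>0$, let $\xi$ be a Poisson point process on $\R^d\times(0,+\infty)$ with intensity $dc\otimes\lambda\nu(dr)$. Each $(c,r)\in\xi$ defines an open \emph{grain} $c+r\inte K$ of \emph{radius} $r$. The union $\Sigma$ of the grains is the Boolean model, and $\V=\R^d\setminus\Sigma$ is its vacant set. We write $|\cdot|$ for volume and $B$ for the Euclidean unit ball.

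The number of grains covering a given point is Poisson with mean
$$
\eta=\lambda|K|\int r^d\nu(dr),
$$
so $\Sigma$ covers a proportion $1-e^{-\eta}$ of space. We use $\eta$ as the parameter, since it is invariant under linear changes of coordinates. There are two thresholds:
\begin{align*}
\eta^c_d(K,\nu)&=\inf\{\eta:\ \Sigma\text{ a.s.\ has an unbounded connected component}\},\\
\eta^*_d(K,\nu)&=\inf\{\eta:\ \V\text{ a.s.\ has no unbounded connected component}\}.
\end{align*}
The critical covered volume is $1-\exp(-\eta^c_d)$. The following comparison is Theorem 3 of \cite{Penrose-vacancy}; see also \cite{ATT}.

\begin{theorem}[Penrose]\label{t:penrose}
For every $\nu$, we have $\eta_2^*(B,\nu)=\eta_2^c(B,\nu)$, and $\eta_d^*(B,\nu)\ge\eta_d^c(B,\nu)$ for $d\ge3$.
\end{theorem}

\subsection*{The thresholds as functions of $\nu$.}
The suggestion of Kert\'esz and Vicsek \cite{KV} that $\eta^c_d(B,\nu)$ does not depend on $\nu$ was refuted by Meester, Roy and Sarkar \cite{MRS}. This threshold can be made arbitrarily large \cite{MPV}, while Gou\'er\'e \cite{G08} bounded it from below by a constant depending only on $d$. Simulations \cite{QZ,CBPS} support the conjecture that its minimum is attained at constant radii:
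\begin{equation}\label{e:conj}
\eta^c_d(B,\nu)\ge\eta^c_d(B,\delta_1)\quad\text{for all }\nu.
\end{equation}
Gou\'er\'e and Marchand \cite{GM,GM2} disproved \eqref{e:conj} in high dimension. While $\eta_d^c(B,\delta_1)\sim2^{-d}$ by \cite{Penrose96}, the measure $\mu_d=\delta_1+\rho^{-d}\delta_\rho$ with $1<\rho<2$ satisfies
$$
\eta^c_d(B,\mu_d)=2^{-d}\left(\frac{2\sqrt\rho}{1+\rho}+o(1)\right)^d .
$$
Gou\'er\'e and Lab\'ey \cite{GL} studied one and two radii for general symmetric convex grains.

By Theorem \ref{t:penrose}, the planar conjecture has a second extension to higher dimensions: equal grains should be the most efficient at \emph{blocking} space, that is,
\begin{equation}\label{e:conj2}
\eta^*_d(B,\nu)\ge\eta^*_d(B,\delta_1)\quad\text{for all }\nu.
\end{equation}
The dependence of $\eta^*_3$ on $\nu$ has been studied numerically in connection with porous media, and the estimates of Rintoul \cite{Rintoul} indicate that it is not constant.

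\subsection*{The vacant threshold in high dimension: the case of equal balls.}
The quantity $\eta_d^*(B,\delta_1)$ is the localization threshold of the random Lorentz gas, see \cite{Biroli}. Its order of magnitude was found only recently \cite{CM}.

\begin{theorem}[Charbonneau and Michelen]\label{t:CM}
For $d$ large enough, $d/2\le\eta^*_d(B,\delta_1)\le5d$.
\end{theorem}

The upper bound is a first moment estimate over binary trees of points extracted from a vacant path. The lower bound is a weighted second moment estimate over directed random walks with steps of length about $d^{-1/2}$.

Theorem \ref{t:CM} does not give the order of the threshold for other models by comparison. Rounding the radii to powers of two changes $\eta$ by a factor as large as $2^d$, and replacing $K$ by a ball costs even more. For the occupied set, the result of \cite{GM} shows that exponential effects of this kind are real.

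\subsection*{The vacant threshold: the case of arbitrary radii and shapes.}
Set
$$
Q(\nu)=\sup_{a>0}\ \frac{\int_{[a,2a]}r^d\nu(dr)}{\int r^d\nu(dr)}\ \in(0,1].
$$
Our main result determines the vacant threshold of all these models up to a universal factor.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that, for every $d\ge2$, every convex body $K\subset\R^d$ and every $\nu$,
$$
\frac{c\,d}{Q(\nu)}\le\eta^*_d(K,\nu)\le\frac{52\,d}{Q(\nu)}.
$$
\end{theorem}

Thus different scales do not cooperate in blocking space, and the shape of the grains changes the threshold by a bounded factor at most. As $Q(\delta_1)=1$, we get the following.

\begin{corollary}\label{c:main}
Set $c'=c/52$. For every $d\ge2$, all convex bodies $K,K'\subset\R^d$ and every $\nu$,
$$
\eta_d^*(K,\nu)\ge c'\,\eta^*_d(K',\delta_1).
$$
In particular, \eqref{e:conj2} holds up to a factor which does not depend on the dimension. Moreover, it holds exactly, with strict inequality, whenever $Q(\nu)<c'$.
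\end{corollary}

For discs in the plane, where the two thresholds coincide, a separate argument gives an explicit constant.

\begin{theorem}\label{t:plane}
For every $\nu$, we have $\eta_2^c(B,\nu)\ge0.46$. Hence the critical covered area exceeds $0.368$.
\end{theorem}

A few comments are in order.
\begin{itemize}
\item We do not settle \eqref{e:conj} for $d=2,3$, nor the exact inequality \eqref{e:conj2}. The conjectured minimum of the critical covered area is about $0.676$ \cite{QZ}, so Theorem \ref{t:plane} is within a factor two of it. For constant radii, Hall's bound $\eta_2^c(B,\delta_1)\ge0.546$ \cite{Hall} is better.
\item For the measure $\mu_d$ of \cite{GM}, Theorem \ref{t:main} gives $\eta_d^*\asymp d$, uniformly in $\rho$. For $\nu(dr)=r^{-d-1}\one_{[1,R]}(r)\,dr$ with $R\ge2$, it gives $\eta^*_d\asymp d\ln R$.
\item If the constants may depend on $d$, the lower bound of Theorem \ref{t:main} follows from Theorem \ref{t:penrose} and the renormalization of \cite{G08,G09}. We use that argument in bounded dimension. The content of the theorem is the dependence on $d$.
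\item We keep the first and second moment frameworks of \cite{CM}, and add three ingredients. First, distances are measured in the norm of the polar projection body of $K$, in which all convex bodies obey the same volume estimates. Second, an application of Jensen's inequality replaces the Euclidean covering estimate of \cite{CM}. Third, the second moment is taken over random \emph{fractal} curves, so that each scale of grains is avoided using the entropy of the curve at that scale. This is what allows every octave of radii to carry a mass of order $d$.
\end{itemize}

\section{Proofs}

\subsection{Notations}\label{s:notations}

Dilating $K$ and dividing the radii accordingly, we may assume $|K|=1$. Set
$$
m(dr)=\lambda r^d\nu(dr),\qquad M=\sup_{a>0}m([a,2a]).
$$
The total mass of $m$ is $\eta$, and $M=\eta\,Q(\nu)$. Put $A=-K$. The grain $c+r\inte K$ meets a set $L$ if and only if $c\in L+r\inte A$.

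Let $S$ be the surface area measure of $A$, a finite measure on the unit sphere. For a non-empty compact set $L$, define
$$
w(L)=\int\max_{x\in L}\langle x,u\rangle\,S(du).
$$
We use the following standard facts, see \cite{Schneider}. The functional $w$ is increasing, translation invariant, positively homogeneous and additive for Minkowski sums, and $w(L)=w(\conv L)$. It is the right derivative at $0$ of $t\mapsto|A+t\conv L|$. Finally,
$$
\|x\|:=w([0,x])=\frac12\int|\langle x,u\rangle|\,S(du)
$$
is a norm. By Cauchy's formula, $\|x\|=p_A(x)$, where $p_D(x)$ denotes the Euclidean length of $x$ times the $(d-1)$-dimensional volume of the projection of $D$ on $x^\perp$.

Unless otherwise stated, distances refer to this norm, and $\B$ is its closed unit ball. The diameter of $L$ is at most $w(L)$. The second item of the next lemma goes back to Schmuckenschl\"ager \cite{Schm}.

\begin{lemma}\label{l:geom}
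Let $r>0$, and let $L,L'$ be non-empty compact sets.
\begin{enumerate}
\item $|L+rA|\le r^de^{w(L)/r}$.
\item For every $x$, $|rA\setminus(x+rA)|\le r^{d-1}\|x\|$ and $|rA\cap(x+rA)|\le r^de^{-\|x\|/r}$.
\item If $x\in L$, $x'\in L'$ and $w(L)+w(L')\le\tau r$, then
$$|(L+rA)\cap(L'+rA)|\le r^de^\tau\exp\left(-e^{-\tau}\|x-x'\|/r\right).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $t\mapsto|A+t\conv L|^{1/d}$ is concave on $[0,+\infty)$, hence at most $1+tw(L)/d$. Taking $t=1/r$ gives (1).

Let $D$ be a convex body and $g(t)=|D\cap(tx+D)|$. Integrating over the chords of $D$ parallel to $x$ shows that $g(t)\ge|D|-tp_D(x)$ for $t\ge 0$, and that $g'(0^+)=-p_D(x)$. By the Brunn--Minkowski inequality again, $g$ is log-concave. Therefore
\begin{equation}\label{e:cov}
|D|-p_D(x)\le|D\cap(x+D)|\le|D|\exp\left(-p_D(x)/|D|\right).
\end{equation}
With $D=rA$, this is (2).

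For (3), take $D=rA+\conv(L-x)+\conv(L'-x')$. Then $L+rA\subset x+D$ and $L'+rA\subset x'+D$. We have $|D|\le r^de^\tau$ by (1), and $p_D(\cdot)\ge r^{d-1}\|\cdot\|$ because $D\supset rA$. We conclude by \eqref{e:cov}.
\end{proof}

\subsection{Subcritical phase}

Here we show that one heavy octave of radii is enough to block space.

\begin{prop}\label{p:sub}
If $M>52d$, then almost surely all connected components of $\V$ are bounded.
\end{prop}

After rescaling, we may assume that $M_0:=m([1,2])>52d$. We discard the grains whose radius is not in $[1,2]$, which only enlarges $\V$. The remaining grains form a locally finite Poisson process $\mathcal G$, whose intensity we call $\Lambda$. By Lemma \ref{l:geom}, for all points $y,y'$,
\begin{equation}\label{e:Lambda}
\Lambda(G\ni y)=M_0,\quad\Lambda(G\ni y',\,G\not\ni y)\le M_0\|y-y'\|,\quad\Lambda(G\ni y,y')\le M_0e^{-\|y-y'\|/2}.
\end{equation}

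A \emph{chain} is a finite sequence of points in which consecutive points are at distance at most $1$. Set $R_j=100\cdot4^j$. For $u,v\in\{0,1\}^k$, let $k-\Delta(u,v)$ be the length of their longest common prefix. A word $u\ne0^k$ can be written uniquely as $u=v10^{j-1}$; we then set $j(u)=j$ and $\hat u=v0^j$. The following extraction is of the kind used in \cite{Rath,CM}.

\begin{lemma}\label{l:tree}
A chain which starts at $x$ and reaches distance at least $R_k$ from $x$ contains points $(x_u)_{u\in\{0,1\}^k}$ such that $x_{0^k}=x$ and
$$
\|x_u-x_{\hat u}\|\le\tfrac12R_{j(u)}+1\quad(u\neq0^k),\qquad\|x_u-x_v\|\ge\tfrac18R_{\Delta(u,v)}\quad(u\ne v).
$$
\end{lemma}

\begin{proof}
The first family of inequalities implies that all the points are within distance $\sum_{j=1}^k(R_j/2+1)\le\frac34R_k$ of $x$. We argue by induction, the case $k=0$ being trivial.

Let $x'$ be the first point of the chain at distance at least $R_k/2$ from $x$, so that $\|x'-x\|\le R_k/2+1$. The part of the chain starting at $x'$ reaches distance at least $R_k/2-1\ge R_{k-1}$ from $x'$. Apply the induction hypothesis from $x$ for the words beginning with $0$, and from $x'$ for those beginning with $1$. The two families are at distance at least $R_k/2-\frac32R_{k-1}=R_k/8$ from each other.
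\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sub}]
Fix $k\ge1$, and set $n=2^k$ and $\delta=1/100$. Let $\mathcal E_k$ be the event that $\V$ contains a chain which starts in $\B$ and reaches distance at least $R_k$ from its starting point. If an unbounded component of $\V$ meets $\B$, then $\mathcal E_k$ occurs for every $k$. By stationarity, it suffices to prove that $P(\mathcal E_k)\to0$.

$\bullet$ Let $\mathcal D$ be the set of families $\mathbf y=(y_u,y'_u)_{u\in\{0,1\}^k}$ such that
$$
\|y_{0^k}\|\le2,\qquad\|y_u-y_{\hat u}\|\le R_{j(u)}\ \ (u\neq0^k),\qquad\|y_u'-y_u\|\le2\delta,
$$
and such that, for $u\ne v$, the pairs $\{y_u,y_u'\}$ and $\{y_v,y'_v\}$ are at distance at least $R_{\Delta(u,v)}/10$. There are $2^{k-j}$ words with $j(u)=j$. Hence
\begin{equation}\label{e:entropy}
\frac{|\mathcal D|}{|\delta\B|^{2n}}\le\left(\frac2\delta\right)^{dn}2^d\prod_{j=1}^kR_j^{\,d2^{k-j}}\le(200\cdot100\cdot16)^{dn}\le e^{13dn}.
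\end{equation}
For $\mathbf y\in\mathcal D$ and a grain $G$, set
$$
\varphi_u(G)=2\cdot\one\{y'_u\in G,\ y_u\notin G\}-\one\{y_u\in G\},\qquad\Phi(\mathbf y)=\sum_{G\in\mathcal G}\sum_u\varphi_u(G).
$$

$\bullet$ Fix a configuration in $\mathcal E_k$, and let $x_u\in\V$ be the points given by Lemma \ref{l:tree}. Choose all the $y_u$ and $y'_u$ independently, both $y_u$ and $y_u'$ being uniform in $x_u+\delta\B$. Then $\mathbf y\in\mathcal D$.

A grain $G\in\mathcal G$ is convex and does not contain $x_u$, so it cannot contain two points symmetric about $x_u$. It therefore covers a proportion $q\le1/2$ of $x_u+\delta\B$, and the average of $\varphi_u(G)$ is $2q(1-q)-q\ge0$. By Jensen's inequality, the average of $e^{\Phi(\mathbf y)}$ is at least $1$. We have proved that
\begin{equation}\label{e:jensen}
\one_{\mathcal E_k}\le\frac1{|\delta\B|^{2n}}\int_{\mathcal D}e^{\Phi(\mathbf y)}\,d\mathbf y.
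\end{equation}

$\bullet$ Now fix $\mathbf y\in\mathcal D$. We have $\ln E(e^{\Phi(\mathbf y)})=\int(e^{\sum_u\varphi_u}-1)\,d\Lambda$. For each $u$, \eqref{e:Lambda} gives
$$
\int(e^{\varphi_u}-1)\,d\Lambda\le-(1-e^{-1})M_0+2\delta(e^2-1)M_0\le-M_0/2.
$$
Say that $G$ \emph{sees} $u$ if it contains $y_u$ or $y_u'$, and let $N(G)$ be the number of words seen by $G$. Then
$$
e^{\sum_u\varphi_u}-1\le\sum_u(e^{\varphi_u}-1)+2e^{2N}\one\{N\ge2\}.
$$
If $N(G)\ge2$ and $u,v$ maximize $\Delta(u,v)$ among the words seen by $G$, then $N(G)\le2^{\Delta(u,v)}$. For each $u$ there are $2^{j-1}$ words $v$ with $\Delta(u,v)=j$. By \eqref{e:Lambda}, the grains which see both have measure at most $4M_0e^{-R_j/20}$. Thus
$$
\int2e^{2N}\one\{N\ge2\}\,d\Lambda\le nM_0\sum_{j\ge1}2^{j+2}\exp\left(2^{j+1}-5\cdot4^j\right)\le nM_0/4,
$$
and $E(e^{\Phi(\mathbf y)})\le e^{-nM_0/4}$.

With \eqref{e:entropy} and \eqref{e:jensen}, we obtain $P(\mathcal E_k)\le\exp\left(2^k(13d-M_0/4)\right)$, which tends to $0$.
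\end{proof}

\subsection{Supercritical phase}

\subsubsection{Results}

We treat large and bounded dimensions separately.

\begin{prop}\label{p:super}
There are absolute constants $d_0,c_0,C_0>0$ with the following property. If $d\ge d_0$ and $M\le c_0d$, then the origin lies in an unbounded component of $\V$ with probability at least $e^{-C_0\eta}$.
\end{prop}

\begin{prop}\label{p:low}
For every $d\ge2$ there is $\varepsilon_d>0$, depending only on $d$, such that $\V$ almost surely has an unbounded component whenever $M\le\varepsilon_d$.
\end{prop}

Until the proof of Proposition \ref{p:super} is complete, we assume $d\ge6$.

\subsubsection{A random fractal curve}

Our curve is the sum of a deterministic planar snowflake, which makes it directed at all scales, and of random displacements at all scales in the remaining $d-2$ directions.

Take an Auerbach basis $e_1,e_2$ of some plane, and extend its coordinate forms by the Hahn--Banach theorem. This gives linear forms $f_1,f_2$ on $\R^d$ with
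$$
\|e_i\|=1,\qquad f_i(e_j)=\one\{i=j\},\qquad|f_i(x)|\le\|x\|\quad\text{for all }x.
$$
Let $F=\ker f_1\cap\ker f_2$ and $\B_F=\B\cap F$.

For $n$ arbitrary vectors of $\B_F$, the value of $w$ may be of order $n$, as the example of the cube shows. This would be too large for our purpose. The next lemma, a form of the bounded volume ratio property of subspaces of $L^1$, removes the difficulty.

\begin{lemma}\label{l:Omega}
There is a compact set $\Omega\subset\B_F$ containing $0$ such that:
\begin{enumerate}
\item $w(\{v_1,\dots,v_n\})\le4\sqrt n$ for all $n\ge1$ and $v_1,\dots,v_n\in\Omega$;
\item if $Y$ is uniform in $\Omega$, then $P(\|Y-z\|\le\varepsilon)\le2(2\varepsilon)^{d-2}$ for all $z\in\R^d$ and $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be uniform in $\B_F$, and set $g(u)=E|\langle X,u\rangle|$. Then $\int g\,dS=2E\|X\|\le2$, and $g(u)=0$ only if $u$ is orthogonal to $F$. For other $u$, the variable $|\langle X,u\rangle|$ has a log-concave density on $[0,+\infty)$, so that $E(\langle X,u\rangle^2)\le2g(u)^2$ by the classical moment inequality of \cite{KPB}. For $v\in F$, set
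$$
q(v)=\int_{\{g>0\}}\frac{\langle v,u\rangle^2}{g(u)}\,S(du).
$$
Then $E(q(X))\le4$, so $q$ is a finite quadratic form on $F$. By Markov's inequality, the set $\Omega=\{v\in\B_F:q(v)\le8\}$ has at least half the volume of $\B_F$.

The set $\{y\in F:\|y-z\|\le\varepsilon\}$ is contained in a translate of $2\varepsilon\B_F$, which gives (2). For (1), the Cauchy--Schwarz inequality yields
$$
w(\{v_1,\dots,v_n\})\le\int\Big(\sum_i\langle v_i,u\rangle^2\Big)^{1/2}S(du)\le\Big(\int g\,dS\Big)^{1/2}\Big(\sum_iq(v_i)\Big)^{1/2}\le4\sqrt n.\qedhere
$$
\end{proof}

Let $\alpha=\ln3/\ln4$. The standard parametrization of the von Koch arc is bi-H\"older with exponent $\alpha$. Indeed, its $4^n$ subarcs of generation $n$ have diameter $3^{-n}$, and non-adjacent ones are at distance at least a constant times $3^{-n}$. Extend it to $[0,+\infty)$ by the relation $\sigma(4t)=3\sigma(t)$, and multiply it by a constant. We obtain a curve $\sigma=\sigma_1e_1+\sigma_2e_2$ with $\sigma(0)=0$ and
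$$
|t-s|^\alpha\le\max_{i=1,2}|\sigma_i(t)-\sigma_i(s)|\le\kappa|t-s|^\alpha\qquad(s,t\ge0),
$$
where $\kappa$ is an absolute constant. Set $\beta=4\kappa+20$. Fix an integer $h$ with $3^h\ge12e(\beta+1)$, and set
$$
b=4^h,\qquad\varrho=3^h=b^\alpha.
$$
All these numbers are absolute constants.

Let $(Y_{j,i})_{j\in\Z,\,i\ge1}$ be independent and uniform in $\Omega$, and let $Y_{j,0}=0$. The \emph{intervals of level $j$} are the $I_{j,i}=[ib^j,(i+1)b^j]$, $i\ge0$. Let $X_j:[0,+\infty)\to F$ be affine on each of them, with $X_j(ib^j)=\varrho^jY_{j,i}$. Since $\|X_j(t)\|\le\varrho^j\min(1,t/b^j)$, the series
$$
\gamma(t)=\sigma(t)+\sum_{j\in\Z}X_j(t)
$$
converges locally uniformly. It defines a continuous curve with $\gamma(0)=0$. As $f_i(\gamma(t))=\sigma_i(t)$, any two realizations $\gamma,\gamma'$ satisfy
\begin{equation}\label{e:directed}
\|\gamma(t)-\gamma'(s)\|\ge|t-s|^\alpha\qquad(s,t\ge0).
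\end{equation}

\begin{lemma}\label{l:width}
For every realization of $\gamma$ and every interval $I$ of level $j$, we have $w(\gamma(I))\le\beta\varrho^j$.
\end{lemma}

\begin{proof}
We have $w(\gamma(I))\le w(\sigma(I))+\sum_kw(X_k(I))$. The set $\sigma(I)$ lies in a translate of $\kappa\varrho^j([-e_1,e_1]+[-e_2,e_2])$, so $w(\sigma(I))\le4\kappa\varrho^j$.

For $k\ge j$, the set $X_k(I)$ is a segment of length at most $2\varrho^j(\varrho/b)^{k-j}$. Since $\varrho/b\le3/4$, these terms sum to at most $8\varrho^j$.

For $k<j$, the set $X_k(I)$ lies in the convex hull of at most $2b^{j-k}$ points of $\varrho^k\Omega$. By Lemma \ref{l:Omega}, $w(X_k(I))\le4\sqrt2\,\varrho^j(\sqrt b/\varrho)^{j-k}$. Since $\sqrt b/\varrho\le2/3$, these terms sum to at most $12\varrho^j$.
\end{proof}

\subsubsection{The overlap of two independent curves}

Let $\gamma,\gamma'$ be independent copies of the curve, with ranges $\Gamma,\Gamma'$. The mean number of grains which meet both is at most
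$$
H=\int r^{-d}\,|(\Gamma+rA)\cap(\Gamma'+rA)|\,m(dr).
$$
Our goal is to bound $E(e^H)$.

The intervals form a tree, in which the parent of $I_{j,i}$ is $I_{j+1,\lfloor i/b\rfloor}$. We count an interval among its own ancestors. An interval $I$ of level $j$ is \emph{close} if $\|\gamma(s)-\gamma'(s')\|\le\varrho^j$ for some $s\in I$ and $s'\ge0$. The parent of a close interval is close, and every $I_{j,0}$ is close. Let $N_j$ be the number of close intervals of level $j$.

\begin{lemma}\label{l:H}
There are an absolute constant $C_1$ and deterministic weights $\omega_k\ge0$ such that
$$
H\le\sum_{k\in\Z}\omega_kN_k,\qquad\sup_k\omega_k\le C_1M,\qquad\sum_k\omega_k\le C_1\eta.
$$
\end{lemma}

\begin{proof}
In this proof, $C$ denotes absolute constants and $\theta=e^{-2\beta}/2$. Let $r\in[\varrho^j,\varrho^{j+1})$ and $I=I_{j,i}$. Let $j+n$ be the level of the first close ancestor of $I$. It exists, because $I\subset I_{k,0}$ for large $k$.

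Let $J=I_{j,i'}$, $x\in\gamma(I)$ and $x'\in\gamma'(J)$. By \eqref{e:directed}, $\|x-x'\|\ge\varrho^j(|i-i'|-1)_+^\alpha$. If $n\ge1$, the ancestor of $I$ at level $j+n-1$ is not close, so we also have $\|x-x'\|\ge\varrho^{j+n-1}$. By Lemma \ref{l:width}, we may apply Lemma \ref{l:geom}(3) with $\tau=2\beta$. Averaging the two lower bounds on $\|x-x'\|$, we get, for every $n\ge0$,
$$
r^{-d}\,|(\gamma(I)+rA)\cap(\gamma'(J)+rA)|\le C\exp\left(-\theta\varrho^{n-2}-\theta\varrho^{-1}(|i-i'|-1)_+^\alpha\right).
$$
The sum over $i'$ is at most $C\exp(-\theta\varrho^{n-2})$. At most $b^nN_{j+n}$ intervals of level $j$ have a close ancestor at level $j+n$. Hence
$$
r^{-d}\,|(\Gamma+rA)\cap(\Gamma'+rA)|\le C\sum_{n\ge0}b^ne^{-\theta\varrho^{n-2}}N_{j+n}.
$$
Set $m_j=m([\varrho^j,\varrho^{j+1}))$, so that $m_j\le2hM$ and $\sum_jm_j=\eta$. The weights
$$
\omega_k=C\sum_{n\ge0}b^ne^{-\theta\varrho^{n-2}}m_{k-n}
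$$
have the required properties, since $\sum_nb^ne^{-\theta\varrho^{n-2}}$ is a finite absolute constant.
\end{proof}

We call $I_{j,i}$ \emph{initial} if $i<b$. The other intervals are unlikely to be close.

\begin{lemma}\label{l:close}
Let $p=e^{-d/(4b)}$. For every finite set $\U$ of non-initial intervals, the probability that all the intervals of $\U$ are close is at most $p^{\#\U}$.
\end{lemma}

\begin{proof}
Let $I=I_{j,i}$ with $i\ge b$, and let $t=ib^j$. Suppose that $I$ is close, with witnesses $s,s'$. By \eqref{e:directed}, $|s-s'|\le b^j$, so $s'\in I_{j,i-1}\cup I_{j,i}\cup I_{j,i+1}$. Lemma \ref{l:width} then gives $\|\gamma(t)-\gamma'(t)\|\le(3\beta+1)\varrho^j$. Moreover $\sum_{k\le j}\|X_k(t)\|\le2\varrho^j$. Therefore the event
$$
\mathcal A(I)=\Big\{\Big\|\sigma(t)+\sum_{k>j}X_k(t)-\gamma'(t)\Big\|\le3(\beta+1)\varrho^j\Big\}
$$
occurs.

Set $n=\lfloor i/b\rfloor\ge1$. The event $\mathcal A(I)$ depends only on $\gamma'$, on the variables $Y_{k,\cdot}$ with $k\ge j+2$, and on $Y_{j+1,n}$ and $Y_{j+1,n+1}$. One of these last two variables appears in $X_{j+1}(t)$ with a coefficient at least $\varrho^{j+1}/2$. Call it the \emph{key} of $I$. Given all the other variables, $\mathcal A(I)$ forces the key to lie in a ball of radius $6(\beta+1)/\varrho\le1/(2e)$. By Lemma \ref{l:Omega}(2), this has conditional probability at most $2e^{2-d}\le e^{-d/2}$.

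Among the intervals of $\U$ with the same parent, keep only one. Then keep only those for which the index $n$ of the parent has the more frequent parity. At least $\#\U/(2b)$ intervals remain. List them by decreasing level. The key of an interval is not involved in the event $\mathcal A(I')$ of any earlier interval $I'$: either $I'$ has a higher level, or it has the same level and the indices of the two parents differ by at least $2$. Integrating over the keys one at a time, from the last to the first, gives the bound $(e^{-d/2})^{\#\U/(2b)}$.
\end{proof}

\begin{lemma}\label{l:exp}
There are absolute constants $d_0,c_0,C_0>0$ such that $E(e^H)\le e^{C_0\eta}$ whenever $d\ge d_0$ and $M\le c_0d$.
\end{lemma}

\begin{proof}
Take $c_0=1/(8bC_1)$, and $d_0\ge6$ such that $e^{d_0/(8b)}\ge2eb$. With $\bar\omega=\sup_k\omega_k\le d/(8b)$, we have
\begin{equation}\label{e:ratio}
eb\,p\,e^{\bar\omega}\le1/2.
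\end{equation}
Give an interval of level $k$ the weight $\omega(I)=\omega_k$. The initial intervals have total weight at most $bC_1\eta$. By Lemma \ref{l:H}, $H\le bC_1\eta+H'$, where $H'$ is the total weight of the close non-initial intervals.

The non-initial intervals form a forest of $b$-ary trees, whose roots are the $I_{j,i}$ with $b\le i<b^2$. For a finite set $\U$ of non-initial intervals, let $\overline\U$ be the set of their non-initial ancestors. If all the intervals of $\U$ are close, so are those of $\overline\U$. We expand the product
$$
e^{H'}=\prod_I\left(1+(e^{\omega(I)}-1)\one\{I\text{ is close}\}\right)
$$
over the non-initial intervals, and apply Lemma \ref{l:close} to $\overline\U$. The resulting sum factorizes over the trees of the forest:
$$
E(e^{H'})\le\sum_\U p^{\#\overline\U}\prod_{I\in\U}(e^{\omega(I)}-1)\le\prod_{R\text{ root}}\Big(1+\sum_{\T\ni R}p^{\#\T}(e^{\omega(\T)}-1)\Big).
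$$
Here $\T$ runs over the finite subtrees containing $R$, and $\omega(\T)$ is the total weight of $\T$. We have used that the sum of $\prod_{I\in\U}(e^{\omega(I)}-1)$ over the non-empty $\U\subset\T$ equals $e^{\omega(\T)}-1$.

There are at most $(eb)^n$ such subtrees with $n$ vertices. If $R$ has level $j$, each of them satisfies
$$
e^{\omega(\T)}-1\le\omega(\T)\,e^{n\bar\omega}\le n\,e^{n\bar\omega}\sum_{k=j-n+1}^j\omega_k.
$$
There are at most $b^2$ roots at each level. By \eqref{e:ratio},
$$
\ln E(e^{H'})\le b^2\sum_{n\ge1}n2^{-n}\sum_{j\in\Z}\ \sum_{k=j-n+1}^j\omega_k\le b^2C_1\eta\sum_{n\ge1}n^22^{-n}=6b^2C_1\eta.
$$
The lemma holds with $C_0=(b+6b^2)C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:super}]
Fix $T>0$. For a given realization of $\gamma$, the probability that $\gamma([0,T])\subset\V$ is
$$
\pi(\gamma)=\exp\left(-\int|\gamma([0,T])+r\inte A|\,\lambda\nu(dr)\right).
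$$
It is positive, because $\int(1+r)^d\nu(dr)<+\infty$. Let $Z_T$ be the average of
$$\pi(\gamma)^{-1}\,\one\{\gamma([0,T])\subset\V\}$$
with respect to the law of $\gamma$. This is a function of $\xi$, and $E(Z_T)=1$.

Given two curves, the probability that both are vacant on $[0,T]$ is $\pi(\gamma)\pi(\gamma')$ times the exponential of the mean number of grains meeting both pieces. Thus $E(Z_T^2)\le E(e^H)\le e^{C_0\eta}$ by Lemma \ref{l:exp}, and $P(Z_T>0)\ge e^{-C_0\eta}$ by the Cauchy--Schwarz inequality.

If $Z_T>0$, then by \eqref{e:directed} the component of the origin in $\V$ has diameter at least $T^\alpha$. We conclude by letting $T$ tend to infinity.
\end{proof}

\subsubsection{Bounded dimension}

The argument is the renormalization of Gou\'er\'e \cite{G08,G09}. We include it to exhibit the dependence on $M$. Distances are Euclidean from now on, and we drop the normalization $|K|=1$, so that $m(dr)=\lambda|K|r^d\nu(dr)$.

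\begin{proof}[Proof of Proposition \ref{p:low}]
By John's theorem, after a linear map and a translation of $K$ we may assume $B\subset K\subset dB$. Replacing each grain by the ball of radius $dr$ which contains it multiplies $M$ by at most $d^d$. So we may assume $K=B$. By Theorem \ref{t:penrose}, it is then enough to show that $\Sigma$ has no unbounded component when $M$ is below a constant depending on $d$.

Let $\mathcal F(x,s)$ be the event that $B(x,s)$ is connected to the complement of $B(x,3s)$ by balls of radius at most $s$, and let $f(s)$ be its probability. This event depends only on the balls centered in $B(x,4s)$.

Cover the spheres of radii $10s$ and $30s$ around $0$ by $n_d$ balls of radius $s$ each, centered on the spheres. Suppose that $\mathcal F(0,10s)$ occurs and that no ball with radius in $(s,10s]$ meets $B(0,30s)$. Then $\mathcal F(x,s)$ and $\mathcal F(x',s)$ occur for some center $x$ on the first sphere and some center $x'$ on the second. These two events are independent. Hence, with $C=\max(n_d^2,31^d)$,
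$$
Cf(10s)\le(Cf(s))^2+C^2m((s,10s]).
$$

Assume that $M\le1/(16C^2)$, so that the last term is at most $1/4$. Since $\nu$ is finite, $Cf(s_0)\le1/2$ for some small $s_0$. By induction, $Cf(s)\le1/2$ for all $s=10^ns_0$. For these values of $s$,
$$f(10s)\le f(s)/2+C\,m((s,10s]),$$
and the last term tends to $0$ because $m$ is finite. Thus $f(10^ns_0)\to0$.

Finally, the probability that $\Sigma$ connects $B(0,s)$ to the complement of $B(0,3s)$ is at most $f(s)+4^dm((s,+\infty))$. This tends to $0$ along the same sequence, so $\Sigma$ has no unbounded component.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Recall that $M=\eta\,Q(\nu)$. By Proposition \ref{p:sub}, $\V$ has no unbounded component when $\eta>52d/Q(\nu)$, which gives the upper bound. Let $c$ be the minimum of $c_0$ and of the finitely many numbers $\varepsilon_d/d$ with $2\le d<d_0$. By Propositions \ref{p:super} and \ref{p:low}, $\V$ has an unbounded component with positive probability when $\eta\le cd/Q(\nu)$, which gives the lower bound. \qed

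\subsection{Proof of Theorem \ref{t:plane}}

The intersection graph of the discs is almost surely locally finite. If $\Sigma$ has an unbounded component, this graph contains an infinite geodesic path, along which non-consecutive discs are disjoint. Remove the first disc and call the others $D_0,D_1,\dots$ No $D_i$ contains, or is contained in, $D_{i+1}$, since otherwise two non-consecutive discs of the geodesic would meet. Hence consecutive boundary circles cross.

It is therefore enough to show that $E(W_n)\to0$ when $\eta\le0.46$, where $W_n$ counts the sequences of distinct discs $D_0,\dots,D_n$ such that $D_0$ is centered in the unit square, consecutive circles cross, and $D_{i-1}\cap D_{i+1}=\varnothing$ for $1\le i<n$.

Fix the radii $r_0,\dots,r_n$, and call the centers $z_i$. Consider the triangle formed by $z_i$, $z_{i+1}$ and a crossing point of the two circles. Call its angles at these points $a_i$, $a'_i$ and $\theta_i$ respectively. The squared distance between the two centers is $r_i^2+r_{i+1}^2-2r_ir_{i+1}\cos\theta_i$. So the admissible increments $z_{i+1}-z_i$ form an annulus of area $4\pi r_ir_{i+1}$. For a uniform increment in this annulus, $\theta_i$ has density $\frac12\sin\theta$ on $(0,\pi)$, and the direction is uniform and independent of $\theta_i$.

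Let $q_n$ be the supremum, over the radii, of the probability that independent uniform increments satisfy the disjointness conditions. By the Mecke formula, $E(W_n)\le C(4\eta)^nq_n$, where $C$ depends only on $\lambda$ and $\nu$.

The discs $D_{i-1}$ and $D_{i+1}$ cover arcs of $\partial D_i$ with half-angles $a'_{i-1}$ and $a_i$, and these arcs must be disjoint. Given all the $\theta_i$, these events are independent, with probabilities $(u_i)_+$, where $u_i=1-(a'_{i-1}+a_i)/\pi$. Since $a_i+a'_i=\pi-\theta_i$, we have
$$
\sum_{i=1}^{n-1}u_i\le1+\frac1\pi\sum_{i=0}^{n-1}\theta_i,
$$
whatever the radii. For $s>0$ we use $u_+\le e^{su}/(es)$ and get
$$
q_n\le s\,e^{s+1}\left(\frac1{es}\int_0^\pi e^{s\theta/\pi}\,\frac{\sin\theta}2\,d\theta\right)^n=s\,e^{s+1}\left(\frac{1+e^s}{2es(1+s^2/\pi^2)}\right)^n.
$$
For $s=7/4$, the last ratio is less than $0.542$. As $4\times0.46\times0.542<1$, this proves that $\eta_2^c(B,\nu)\ge0.46$. Finally, $1-e^{-0.46}>0.368$. \qed

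\begin{thebibliography}{99}

\bibitem{ATT} D. Ahlberg, V. Tassion and A. Teixeira. Existence of an unbounded vacant set for subcritical continuum percolation. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{Biroli} G. Biroli, P. Charbonneau, E. I. Corwin, Y. Hu, H. Ikeda, G. Szamel and F. Zamponi. Interplay between percolation and glassiness in the random Lorentz gas. arXiv:2003.11179.

\bibitem{CM} P. Charbonneau and M. Michelen. On the critical value of void percolation in high dimensions. arXiv:2611.07196 (2026).

\bibitem{CBPS} R. Consiglio, D. R. Baker, G. Paul and H. E. Stanley. Continuum percolation thresholds for mixtures of spheres of different sizes. \emph{Physica A} 319 (2003), 49--55.

\bibitem{G08} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{G09} J.-B. Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.

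\bibitem{GL} J.-B. Gou\'er\'e and F. Lab\'ey. Percolation in the Boolean model with convex grains in high dimension. arXiv:2012.04370.

\bibitem{GM} J.-B. Gou\'er\'e and R. Marchand. Nonoptimality of constant radii in high dimensional continuum percolation. \emph{Ann. Probab.} 44 (2016), 307--323.

\bibitem{GM2} J.-B. Gou\'er\'e and R. Marchand. Continuum percolation in high dimensions. arXiv:1108.6133.

\bibitem{Hall} P. Hall. On continuum percolation. \emph{Ann. Probab.} 13 (1985), 1250--1266.

\bibitem{KPB} S. Karlin, F. Proschan and R. E. Barlow. Moment inequalities of P\'olya frequency functions. \emph{Pacific J. Math.} 11 (1961), 1023--1033.

\bibitem{KV} J. Kert\'esz and T. Vicsek. Monte Carlo renormalization group study of the percolation problem of discs with a distribution of radii. \emph{Z. Phys. B} 45 (1982), 345--350.

\bibitem{MRS} R. Meester, R. Roy and A. Sarkar. Nonuniversality and continuity of the critical covered volume fraction in continuum percolation. \emph{J. Stat. Phys.} 75 (1994), 123--134.

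\bibitem{MPV} M. V. Menshikov, S. Yu. Popov and M. Vachkovskaia. On the connectivity properties of the complementary set in fractal percolation models. \emph{Probab. Theory Related Fields} 119 (2001), 176--186.

\bibitem{Penrose96} M. D. Penrose. Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.} 6 (1996), 528--544.

\bibitem{Penrose-vacancy} M. D. Penrose. Non-triviality of the vacancy phase transition for the Boolean model. \emph{Electron. Commun. Probab.} 23 (2018); arXiv:1706.02197.

\bibitem{QZ} J. A. Quintanilla and R. M. Ziff. Asymmetry in the percolation thresholds of fully penetrable disks with two different radii. \emph{Phys. Rev. E} 76 (2007), 051115.

\bibitem{Rath} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{Rintoul} M. D. Rintoul. Precise determination of the void percolation threshold for two distributions of overlapping spheres. \emph{Phys. Rev. E} 62 (2000), 68--72.

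\bibitem{Schm} M. Schmuckenschl\"ager. The distribution function of the convolution square of a convex symmetric body in $\R^n$. \emph{Israel J. Math.} 78 (1992), 309--334.

\bibitem{Schneider} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
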